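\documentclass[11pt,leqno,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Beyond Ordinal Algorithms for the Secretary Problem with a Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the secretary problem in the random-order model with a sample, introduced by Kaplan, Naori and Raz. When the sample is a fraction $p\le 1/e$ of the input, the optimal competitive ratio is known. For larger samples, the best known algorithm is that of Correa, Cristi, Epstein and Soto, which is optimal among algorithms that only compare candidates.

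We give an algorithm, computed by a finite linear program, that comes within any $\eps>0$ of the optimal ratio among \emph{all} algorithms, for every sample size. We prove that for every $p>1/e$ this ratio is strictly larger than the optimal ordinal ratio, and strictly smaller than the upper bound of Kaplan, Naori and Raz. When the sample is as large as the online set, the optimal ratio exceeds the ordinal optimum of approximately $0.671$ and is below $0.68$.
\end{abstract}

\section{Introduction}

An online player can often learn from data that resembles the input she is about to face. Kaplan, Naori and Raz~\cite{KNR20} model this by letting an adversary choose $n+h$ candidates, of which $h$ random ones are shown to the player in advance. In their \emph{random-order model with a sample (ROS)}, the other $n$ candidates then arrive in random order. In the secretary problem the player sees the value of each candidate and may accept one online candidate. She is compared with the expected maximum value in the online set.

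Let $p=h/(n+h)$ be fixed and let $n$ grow. Kaplan et al.\ gave an algorithm whose ratio rises from $1/e$ at $p=0$ to $1-1/e$ at $p=1/2$. They also showed that no ratio exceeds the Hill--Kertz constant $\approx0.745$, or the bound
\[
U(p)=\frac{1}{e(1-p)}\quad\text{for }p\le 1/e,
\qquad\qquad
U(p)=\frac{p\ln(1/p)}{1-p}\quad\text{for }p>1/e .
\]
They left the gap open. Correa, Cristi, Epstein and Soto~\cite{CCES24} then found the optimal ratio $\alpha(p)$ of \emph{ordinal} algorithms, which see only the relative ranks of the candidates. It satisfies $\alpha(p)=U(p)$ for $p\le1/e$, so this range is settled. For $p>1/e$ it is the best known guarantee, and a gap remains: $\alpha(1/2)\approx0.671$, while $U(1/2)=\ln2\approx0.693$.

The player of~\cite{KNR20} sees values, not only ranks. Values do not help for $p\le1/e$, nor in the limit $p\to1$, where $\alpha(p)$ tends to the Hill--Kertz constant~\cite{CCES24}. One might therefore expect $\alpha(p)$ to be the right answer throughout. We show that it is not the right answer anywhere in between.

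We first treat the problem without restricting the algorithm. For every $n$ and $h$, a finite linear program gives the optimal ratio to any desired precision, together with an algorithm that attains it to that precision (Theorem~\ref{thm:lp}). The optimal ratios converge to a limit $\rho(p)$, and a program whose size depends only on $p$ and the precision serves all large $n$ (Corollary~\ref{cor:limit}). Our main result (Theorems~\ref{thm:sep} and~\ref{thm:upper}) is that
\[
\alpha(p)\;<\;\rho(p)\;<\;U(p)\qquad\text{for every } 1/e<p<1 .
\]
Thus ordinal algorithms are optimal if and only if $p\le1/e$, and the bound $U(p)$ is tight if and only if $p\le1/e$. For every larger $p$, our algorithm beats every ordinal algorithm by a margin that does not depend on $n$.

The new upper bound is explicit, and Table~\ref{tab:upper} gives some of its values. The margin over $\alpha(p)$ is not explicit: we prove that it is positive, but we give neither a numerical estimate of it nor a closed form for $\rho(p)$.

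\begin{table}[h]
\centering
\caption{Upper bounds on the limiting competitive ratio, rounded up.}\label{tab:upper}
\medskip
\begin{tabular}{l|ccc}
$h/n$ & $3/4$ & $1$ & $3/2$\\ \hline
Kaplan et al.~\cite{KNR20} & $0.6355$ & $0.6932$ & $0.7455$\\
Theorem~\ref{thm:upper} & $0.6326$ & $0.6799$ & $0.7318$\\
parameter $x$ used in Theorem~\ref{thm:upper} & $0.08$ & $1/6$ & $1/4$
\end{tabular}
\end{table}

The main work is the inequality $\alpha(p)<\rho(p)$. If it failed, there would be a prior on instances against which the optimal ordinal algorithm is a best response, even among algorithms that see values. That algorithm has a threshold time for each rank, and at each threshold the player would have to be indifferent between accepting and continuing, \emph{whatever values she has seen}. We show that this forces the low-ranked values to lie very close to a geometric sequence. We then look at the rare histories in which one term of that sequence is missing. On these histories, the indifference conditions at two consecutive thresholds contradict each other.

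\subsection{Further Related Work}

An algorithm for the ROS model keeps its guarantee in the prophet inequality for i.i.d.\ values from an unknown distribution with $h$ samples~\cite{KNR20}, so our algorithm applies there too. That problem was introduced by Correa, D\"utting, Fischer and Schewior~\cite{CDFS19}, who proved the upper bound $U(p)$ for it. Correa et al.~\cite{CDFSZ21} matched the bound for $p\le1/e$ and obtained $0.648$ for $p=1/2$. Rubinstein, Wang and Weinberg~\cite{RWW20} showed that a linear number of samples suffices to approach the constant of Hill and Kertz~\cite{HK82,K86}.

When the objective depends only on ranks, values give no advantage in the worst case; see Moran, Snir and Manber~\cite{MSM85} and Gravin, Sun and Tang~\cite{GST}. This does not cover our objective, the expected value. We use the Ramsey argument of~\cite{MSM85}, as do~\cite{CDFS19,KNR20}, but only to remove information carried by widely separated values. Linear programs for secretary problems go back to Buchbinder, Jain and Singh~\cite{BJS14} and are central in~\cite{CCES24}. Minimax arguments for stopping problems with unknown distributions appear in~\cite{CDFSZ21} and in Cristi and Ziliotto~\cite{CZ24}.

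\subsection{Organization of the paper}

Section~\ref{sec:opt} defines the problem, presents the algorithm, and passes to a continuous-time limit. Section~\ref{sec:sep} proves that ordinal algorithms are not optimal. Section~\ref{sec:upper} proves the upper bound and does not depend on Section~\ref{sec:sep}. Open questions are in Section~\ref{sec:disc}.

\section{The Optimal Ratio}\label{sec:opt}

Let $N=n+h$. The \emph{random-order secretary problem with a sample of size $h$ ($h$-RO-SP)} of~\cite{KNR20} is the following game.
\begin{enumerate}
\item An adversary chooses $N$ candidates with non-negative values, and they are put in uniformly random order.
\item The first $h$ candidates form the \emph{history}. The player sees their values but cannot accept them.
\item The other $n$ candidates arrive one at a time. The player sees each value and either accepts the candidate, which ends the game, or rejects it for good.
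\end{enumerate}
We write $Y_1\ge Y_2\ge\cdots$ for the values, and break ties by independent random keys. Let $\ALG$ be the \emph{expected} accepted value and $\OPT$ the \emph{expected} maximum online value. An algorithm, possibly randomized, is \emph{$c$-competitive} if $\ALG\ge c\cdot\OPT$ on every instance. Let $\rho(n,h)$ be the supremum of the achievable $c$. Note that $(n/N)Y_1\le\OPT\le Y_1$.

\subsection{A Linear Program}

Fix an integer $B\ge1$ and let $g=e^{1/\sqrt B}$. A \emph{label} is a pair $(b,i)\in\mathbb Z\times\{0,\dots,B-1\}$. It stands for the value $g^{bB+i}$, and $b$ is its \emph{block}. Two sequences of labels have the same \emph{pattern} if their second coordinates agree and their blocks are in the same relative order, including ties. There are finitely many patterns of length at most $N$.

For a sequence $a=(a_1,\dots,a_N)$ with $a_k=(b_k,i_k)$, let $w_k(a)=g^{i_k}$ if $b_k$ is the largest block in $a$, and $w_k(a)=0$ otherwise. The program has a variable $z(\cdot)\ge0$ for each pattern of length $h+1,\dots,N$. It maximizes $\lambda$ subject to the following constraints for every $a$, where $\pi$ ranges over the permutations of $\{1,\dots,N\}$:
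\begin{align}
\sum_{k>h}z(a_1,\dots,a_k)&\le1,\label{eq:lp1}\\
\sum_\pi\sum_{k>h}z(a_{\pi(1)},\dots,a_{\pi(k)})\,w_{\pi(k)}(a)&\ge\lambda\sum_\pi\max_{k>h}w_{\pi(k)}(a).\label{eq:lp2}
\end{align}
The constraints depend only on the pattern of $a$, so the program is finite. Let $(z,\lambda_B)$ be an optimal solution. Clearly $\lambda_B\le1$.

\begin{algorithm}[h]
\caption{$h$-RO-SP}\label{alg:lp}
draw $u\in\{0,\dots,B-1\}$ uniformly at random\;
give a value $v>0$ the label $(b,i)$ with $bB+i=\lfloor\log_gv\rfloor+u$, and give $0$ the label $(-\infty,0)$\;
let $a_1,\dots,a_h$ be the labels of the history, in uniformly random order\;
\For{$k=h+1,\dots,N$}{
let $a_k$ be the label of the arriving candidate\;
with probability $z(a_1,\dots,a_k)\big/\bigl(1-\sum_{h<j<k}z(a_1,\dots,a_j)\bigr)$, accept it and terminate\;
}
\end{algorithm}

\begin{theorem}\label{thm:lp}
Algorithm~\ref{alg:lp} is $\bigl(\lambda_B-\frac{2N}{n\sqrt B}\bigr)$-competitive, and $\rho(n,h)\le\lambda_B$.
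\end{theorem}

\begin{proof}
By~\eqref{eq:lp1} the algorithm is well defined. Given the label sequence, it accepts the $k$th candidate with probability $z(a_1,\dots,a_k)$. Rounding changes a value by a factor of at most $g$. So by~\eqref{eq:lp2}, $\ALG$ is at least $\lambda_B/g$ times the expected maximum over the online candidates in the largest block.

Suppose that the rounded exponent of the best online candidate is $d$ less than that of $Y_1$. Its value is then at most $g^{1-d}Y_1$, and it misses the largest block with probability at most $d/B$. Since $dg^{1-d}/B\le g/(e\sqrt B)\le1/\sqrt B$, we get
\[
\ALG\ge\frac{\lambda_B}{g}\Bigl(\OPT-\frac{Y_1}{\sqrt B}\Bigr)\ge\Bigl(\lambda_B-\frac{2N}{n\sqrt B}\Bigr)\OPT .
\]

For the second claim, take a $c$-competitive algorithm and $\eta>0$. Let $z'(a_1,\dots,a_k)$ be the probability that it accepts the $k$th candidate when the first $k$ values are those represented by $a_1,\dots,a_k$. For each $j\le N$, color every $j$-element subset of $\mathbb N$ by the table of values of $z'$, rounded to multiples of $\eta$, on the sequences that use exactly these $j$ blocks. By Ramsey's theorem there is an infinite set of blocks on which $z'$ varies by at most $\eta$ within each pattern.

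Thin out this set so that every value in one of its blocks is at most $\eta$ times every value in a higher one. On the remaining blocks, the values of a sequence $a$, suitably scaled, are within $\eta$ of the weights $w_k(a)$. Hence $z'$ yields a solution of~\eqref{eq:lp1} and~\eqref{eq:lp2} with $\lambda=c$, up to errors that vanish with $\eta$. By compactness, $\lambda_B\ge c$.
\end{proof}

\subsection{The Limit}

For $p\in(0,1)$, the \emph{$p$-model} is the following continuous-time version of the game. An instance is a sequence $Y=(Y_1\ge Y_2\ge\cdots\ge0)$ with $Y_1>0$ and finitely many positive terms. Candidate $j$ has value $Y_j$ and arrives at an independent time $\tau_j$, uniform in $[0,1]$. Candidates that arrive before time $p$ form the history.

The player does not know how many values are positive. The infinitely many candidates of value zero are \emph{dummies}; they carry no information, and she can generate them herself. We have
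\[
\OPT(Y)=\sum_{k\ge1}(Y_k-Y_{k+1})(1-p^k).
\]
Let $\rho(p)$ be the supremum of the competitive ratios in the $p$-model.

\begin{proposition}\label{prop:limit}
The function $\rho(p)$ is non-decreasing and $(1-p)\rho(p)$ is non-increasing. If $p=h/N$, then $|\rho(n,h)-\rho(p)|=O(N^{-1/5})$, uniformly for $p$ in a compact subset of $(0,1)$.
\end{proposition}

The proof is in Appendix~\ref{apx:limit}. It converts algorithms explicitly between the models. Solve the linear program for one sufficiently large pair $(n_0,h_0)$ with $h_0/(n_0+h_0)$ slightly below $p$. Then convert Algorithm~\ref{alg:lp} to the continuous model and back. This gives the following.

\begin{corollary}\label{cor:limit}
If $N\to\infty$ and $h/N\to p$, then $\rho(n,h)\to\rho(p)$. For every $\eps>0$, one finite linear program that depends only on $p$ and $\eps$ determines $\rho(p)$ to within $\eps$. It also yields a $(\rho(p)-\eps)$-competitive algorithm for the $h$-RO-SP whenever $N$ is large enough and $h/N$ is close enough to $p$.
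\end{corollary}

From now on we work in the $p$-model.

\section{Values Beat Ranks}\label{sec:sep}

The \emph{local rank} of a candidate is its rank among the candidates that have arrived up to and including it. A \emph{threshold rule} is given by times $p\le t_1\le t_2\le\cdots\le1$. Put $m(t)=|\{\ell:t_\ell\le t\}|$ and $t_\infty=\lim t_\ell$. A candidate $j$ is \emph{eligible} if its local rank is at most $m(\tau_j)$. The rule accepts the first eligible candidate, possibly a dummy, and gets nothing if there is no first one.

Let $t<t_\infty$. Condition on the set of candidates that arrive by time $t$ and on the arrival times of all others. The probability that the rule has not stopped by time $t$ is then
\begin{equation}\label{eq:A}
A(t)=\prod_{\ell\ge1}\min\{1,t_\ell/t\}.
\end{equation}
To see this, consider an interval $(a,b)$ on which $m$ is constant. No candidate is eligible in it exactly when the $m$ best candidates seen by time $b$ all arrived before $a$. This has probability $(a/b)^m$. Given the set seen by time $a$, its arrival times are again independent and uniform, so we may iterate.

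It follows that the rule accepts candidate $j$ with probability
\begin{equation}\label{eq:P}
P_j=\int_p^1A(t)\Pr[\Bin(j-1,t)<m(t)]\,dt .
\end{equation}
Let $F_k=P_1+\dots+P_k$, and define
\[
\alpha(p)=\sup_{t_1,t_2,\dots}\ \inf_{k\ge1}\ \frac{F_k}{1-p^k}.
\]
Correa et al.~\cite{CCES24} prove that $\alpha(p)$ is the limit of the optimal ratio of ordinal algorithms for the $h$-RO-SP with $h=\lfloor pN\rfloor$. Our proof uses only the definition.

By~\eqref{eq:A},~\eqref{eq:P} and Fatou's lemma, each $F_k$ is upper semicontinuous under coordinatewise convergence of the thresholds. So the supremum is attained. Fix $p>1/e$, write $\alpha=\alpha(p)>0$, and fix an optimal threshold rule $\ALG^*$. Then
\begin{equation}\label{eq:slack}
\ALG^*(Y)-\alpha\OPT(Y)=\sum_{k\ge1}(Y_k-Y_{k+1})\bigl(F_k-\alpha(1-p^k)\bigr),
\end{equation}
and every term is non-negative. In particular $\alpha\le\rho(p)$, so Theorem~\ref{thm:upper} gives $\alpha<U(p)<1$. Call $k$ \emph{tight} if $F_k=\alpha(1-p^k)$.

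\emph{For the rest of this section we assume that $\rho(p)=\alpha$, and derive a contradiction.}

\subsection{A Worst-Case Prior}

Let $\mathcal X$ be the space of real functions $f$ on instances for which $\|f\|=\sup_Y|f(Y)|/Y_1$ is finite. The functional in the next lemma plays the role of an expectation over a random instance. The symbol $\E$ always refers to a fixed instance.

\begin{lemma}\label{lem:prior}
There is a linear functional $\LL$ on $\mathcal X$, non-negative on non-negative functions, such that $\LL[Y_1]=1$ and
\[
\LL[\ALG]\le\LL[\ALG^*]=\alpha\LL[\OPT]\qquad\text{for every algorithm }\ALG .
\]
\end{lemma}

\begin{proof}
The functions $\ALG-\alpha\OPT$ form a convex set, since algorithms can be mixed. This set misses the open convex cone $\{f:\inf_Yf(Y)/Y_1>0\}$, since otherwise $\rho(p)>\alpha$. By the Hahn--Banach theorem, some non-zero continuous functional $\LL$ is non-negative on the cone and non-positive on the set.

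By continuity $\LL$ is non-negative on all non-negative functions. Hence $|\LL[f]|\le\|f\|\,\LL[Y_1]$, and we may normalize to $\LL[Y_1]=1$. Equality for $\ALG^*$ follows from~\eqref{eq:slack}.
\end{proof}

Write $y_k=\LL[Y_k]$. By~\eqref{eq:slack}, $y_k=y_{k+1}$ unless $k$ is tight.

Let $S_t$ be the non-increasing sequence of values seen by time $t$, and let $s_\ell(t)$ be its $\ell$th entry. Let $V_t$ be the value of the first eligible candidate after time $t$, or zero if there is none. A \emph{test} is a $[0,1]$-valued function of finitely many leading entries of a sequence.

\begin{lemma}\label{lem:foc}
Let $p<t<t_\infty$ and let $\varphi$ be a test. Then
\[
G=\LL\Bigl[\E\bigl[\varphi(S_t)\,(s_\ell(t)-V_t)\bigr]\Bigr]
\]
satisfies $G\le0$ if $t\le t_\ell$, and $G\ge0$ if $t\ge t_\ell$. In particular, $y_\ell=0$ if $t_\ell=1$.
\end{lemma}

\begin{proof}
Take the window $(a,b)=(t-\eta,t)$ in the first case and $(a,b)=(t,t+\eta)$ in the second. Modify $\ALG^*$ as follows. When a candidate of local rank $\ell$ arrives at a time $\tau$ in the window, reverse the decision with probability $\varphi(S_\tau)$. This turns rejections into acceptances in the first case, and does the opposite in the second.

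Fix $L$ larger than $\ell$, $m(b)$ and the number of arguments of $\varphi$. Except with probability $O(\eta^2)$, at most one candidate of local rank at most $L$ arrives in the window. If exactly one does and its local rank is $\ell$, then $\varphi(S_\tau)=\varphi(S_b)$, and a reversal changes the reward by $\pm(s_\ell(b)-V_b)$.

Condition on the set seen by time $b$ and on all later arrival times. By~\eqref{eq:A}, the probability that the rule is still running at time $a$ and that the event just described occurs is $\eta A(t)/t+O(\eta^2)$. Replacing $b$ by $t$ changes $\E[\varphi(S_b)(s_\ell(b)-V_b)]$ by $O(\eta)Y_1$. All these bounds are uniform in $Y$. So the modification changes $\LL[\ALG^*]$ by $\pm\eta A(t)G/t+O(\eta^2)$. This change is non-positive by Lemma~\ref{lem:prior}, and $A(t)>0$. Letting $\eta\to0$ proves the first claim.

If $t_\ell=1$, take $\varphi=1$ and let $t\to1$. We have $\E[s_\ell(t)]\ge t^\ell Y_\ell$ and $\E[V_t]=O(1-t)Y_1$, so $y_\ell=0$.
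\end{proof}

The next lemma rules out priors on which only finitely many values matter. Against such a prior, the player gains by skipping negligible values.

\begin{lemma}\label{lem:pos}
$y_k>0$ for every $k$.
\end{lemma}

\begin{proof}
Suppose that $y_K=0$, where we may take $K\ge3$. We first show that $y_2=0$. If $t_2=1$, this is Lemma~\ref{lem:foc}.

Otherwise fix $\delta>0$. Let $\ALG'$ accept the first eligible candidate whose value exceeds $\delta$ times the largest value seen so far. On every outcome, the reward of $\ALG'$ is at least that of $\ALG^*$ minus $\delta Y_1$. Consider the event that
\[
\tau_1<p\qquad\text{and}\qquad t_2<\tau_K<\tau_2<\tau_j\ \text{ for all }3\le j<K .
\]
It has a probability $q>0$ that does not depend on $Y$ or $\delta$. Suppose that it occurs and that $Y_K\le\delta Y_1$. Candidate $K$ has local rank $2$, so $\ALG^*$ gets at most $\delta Y_1$. In contrast, $\ALG'$ gets $Y_2$ if $Y_2>\delta Y_1$. Therefore
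\[
\ALG'-\ALG^*\ge q\,Y_2\,\ind[Y_K\le\delta Y_1]-2\delta Y_1\ge q\,(Y_2-Y_K/\delta)-2\delta Y_1 .
\]
Applying $\LL$ gives $qy_2\le2\delta$. Since $\delta$ is arbitrary, $y_2=0$.

It follows that $\LL[\OPT]=1-p$. The algorithm that accepts the first best-so-far candidate after time $p$ gets at least $p\ln(1/p)Y_1$. Lemma~\ref{lem:prior} now gives $\alpha\ge U(p)$, a contradiction.
\end{proof}

\subsection{The Last Thresholds}

Put $\eps_j=1-t_j$. We now determine the asymptotics of $\eps_j$ and $y_j$. Implied constants may depend on $p$, on the thresholds and on $\LL$, but not on an index, an instance or a test.

\begin{lemma}\label{lem:tail}
We have $0<\eps_j=O(p^j)$ and $P_j=(1-\alpha)\eps_j+o(p^j)$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:foc} and~\ref{lem:pos} give $\eps_j>0$. Let $F_\infty=\lim F_k\ge\alpha$. If $F_\infty>\alpha$, then the coefficients in~\eqref{eq:slack} are bounded away from zero for all $k\ge K$, for some $K$. This forces $y_K=0$. So $F_\infty=\alpha$, which means that $A(t)$ decreases to $1-\alpha>0$ as $t\uparrow t_\infty$.

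Suppose that $t_\infty<1$. With probability $1-\alpha$ the rule reaches time $t_\infty$, and it then gets nothing. By accepting the first best-so-far candidate from that time on, it would gain at least $(1-\alpha)t_\infty(1-t_\infty)Y_1$. This contradicts Lemma~\ref{lem:prior}. Hence $t_\infty=1$ and $A\ge1-\alpha$.

We have $P_j\le F_\infty-F_{j-1}\le\alpha p^{j-1}$. On the other hand,~\eqref{eq:P} gives both $P_j\ge(1-\alpha)\eps_j$ and $P_j\ge(1-\alpha)\eps_1^j/j$. Thus $\eps_j=O(p^j)$ and $\eps_1\le p$.

Moreover, $\eps_2<p$. Otherwise $t_1=t_2=1-p$. Then $F_1\le\int_{1-p}^1(1-p)^2t^{-2}dt=p(1-p)$, so $\alpha\le p$. But also $1-\alpha\le t_1t_2=(1-p)^2$, so $\alpha>p$.

In~\eqref{eq:P}, the range $t\ge t_j$ contributes $(1-\alpha+o(1))\eps_j$. For $1\le m<j$, the range $t_m\le t<t_{m+1}$ contributes at most
\[
\int_{t_m}^1\binom{j-1}{m-1}(1-t)^{j-m}dt=\binom{j-1}{m-1}\frac{\eps_m^{\,j-m+1}}{j-m+1}.
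\]
Choose $m_0\ge2$ with $2\sqrt{\eps_{m_0}}<p$. For large $j$, the last expression is at most
\begin{itemize}
\item $p^j/j$ for $m=1$, and $j^{m_0}\eps_2^{\,j-m_0}$ for $2\le m<m_0$;
\item $(2\sqrt{\eps_{m_0}})^j$ for $m_0\le m\le j/2$;
\item $(j\eps_m)^3=O(j^3p^{3j/2})$ for $j/2<m\le j-2$, and $O(j^2p^{2j})$ for $m=j-1$.
\end{itemize}
These bounds sum to $o(p^j)$.
\end{proof}

Let $r$ be large, so that $t_r>p$. Lemma~\ref{lem:foc} at $t=t_r$ gives the \emph{indifference condition}
\begin{equation}\label{eq:indiff}
\LL\bigl[\E[\varphi(S_{t_r})\,s_r(t_r)]\bigr]=\LL\bigl[\E[\varphi(S_{t_r})\,V_{t_r}]\bigr]\qquad\text{for every test }\varphi .
\end{equation}
Call a candidate \emph{late} if it arrives after $t_r$. A late candidate among the best $r$ is always eligible. We will repeatedly use the following fact.
\begin{quote}
$(\star)$ Condition on the arrival times of at most two candidates. The probability that some other late candidate is eligible, or is among the best $r+4$, is $O(rp^r)$.
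\end{quote}
Indeed, deleting the fixed candidates can only lower the local ranks of the others. So the expected number of other late eligible candidates is at most
\[
\int_{t_r}^1\frac{m(t)}{t}\,dt\le\frac1p\Bigl(r\eps_r+\sum_{j>r}\eps_j\Bigr)=O(rp^r).
\]
Each of the best $r+4$ is late with probability $\eps_r=O(p^r)$.

Write $Y^{-i}$ for the sequence $Y$ with its $i$th entry deleted.

\begin{lemma}\label{lem:first}
The sum $R=\sum_jy_j$ is finite, and $y_j\sim R\eps_j$. For every test $\varphi$ of the first $r+2$ entries,
\begin{equation}\label{eq:first}
\frac{\LL[\varphi(Y)Y_r]}{\eps_r}=\LL\Bigl[\sum_{i\le r}Y_i\,\varphi(Y^{-i})\Bigr]+O(rp^r).
\end{equation}
\end{lemma}

\begin{proof}
None of the best $r+2$ candidates is late with probability $1-O(rp^r)$, and $s_r(t_r)\le Y_r$ always. Hence
\[
\E[\varphi(S_{t_r})s_r(t_r)]=\varphi(Y)Y_r+O(rp^r)Y_r .
\]
A candidate $i\le r$ is late with probability $\eps_r$. Given this, by $(\star)$, with probability $1-O(rp^r)$ it is the first eligible late candidate and $\varphi(S_{t_r})=\varphi(Y^{-i})$. Also by $(\star)$, the candidates $i>r$ contribute $O(rp^r)Y_r$ to $\E[V_{t_r}]$. So~\eqref{eq:indiff} reads
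\[
\LL[\varphi(Y)Y_r]=\eps_r\LL\Bigl[\sum_{i\le r}Y_i\varphi(Y^{-i})\Bigr]+O(rp^r)\Bigl(y_r+\eps_r\sum_{i\le r}y_i\Bigr).
\]
Taking $\varphi=1$ gives $y_r=(1+o(1))\eps_r\sum_{i\le r}y_i=O(rp^r)$. Thus $R<\infty$ and $y_r\sim R\eps_r$, and~\eqref{eq:first} follows.
\end{proof}

\begin{lemma}\label{lem:geom}
There is a constant $\kappa>0$ such that $\eps_j\sim\kappa p^j$.
\end{lemma}

\begin{proof}
The numbers $y_k$ are positive and tend to zero, so infinitely many indices are tight. Let $k'<k$ be consecutive tight indices, with $k'$ large. Then $y_{k'+1}=y_k$, so $\eps_{k'+1}=(1+o(1))\eps_k$ by Lemma~\ref{lem:first}.

Tightness of $k'$ gives $P_{k'+1}\ge\alpha(1-p)p^{k'}$, and tightness of $k$ gives $P_k\le\alpha(1-p)p^{k-1}$. By Lemma~\ref{lem:tail}, $p^{k-1-k'}\ge1-o(1)$, so $k=k'+1$. Hence all large indices are tight, and $P_j=\alpha(1-p)p^{j-1}$ for large $j$. Now apply Lemma~\ref{lem:tail} again.
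\end{proof}

\subsection{A Missing Value}

We can now complete the argument.

\begin{theorem}\label{thm:sep}
For every $1/e<p<1$ we have $\rho(p)>\alpha(p)$.
\end{theorem}

\begin{proof}
We continue to assume that $\rho(p)=\alpha$. Let $\ell\to\infty$ and write $\eps=\eps_\ell$. For $r\in\{\ell,\ell+1,\ell+2\}$ put $Z_r=Y_r/\eps_r$. By Lemmas~\ref{lem:first} and~\ref{lem:geom}, every test $f$ of the first $\ell+2$ entries satisfies
\begin{equation}\label{eq:Z}
\LL[f(Y)Z_r]=\LL\Bigl[\sum_{i\le\ell}Y_i\,f(Y^{-i})\Bigr]+O(\ell\eps).
\end{equation}
The sum on the right does not depend on $r$. Taking $f=\ind[Z_r>Z_{r'}]$ and its complement, we obtain $\LL[|Z_r-Z_{r'}|]=O(\ell\eps)$ for any two of the three indices. So $Y_\ell,Y_{\ell+1},Y_{\ell+2}$ are typically close to a geometric sequence with ratio $p$.

Let $\gamma=p^{3/2}$, and define three tests:
\[
\varphi(Y)=\ind[Y_{\ell+1}\le\gamma Y_\ell],\qquad
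\psi(Y)=\ind[Y_{\ell+2}\le\gamma Y_{\ell+1}],\qquad
\chi(Y)=\ind[Y_{\ell+2}\le\gamma Y_\ell].
\]
The test $\varphi$ detects a missing term after position $\ell$. If $\varphi=1$, then $Z_{\ell+1}\le(\sqrt p+o(1))Z_\ell$. If $\psi=1$, then $Z_{\ell+2}\le(\sqrt p+o(1))Z_{\ell+1}$. If $\chi=0$, then $Z_\ell\le(\sqrt p+o(1))Z_{\ell+2}$. In each case the larger of the two numbers is at most a constant times their difference. Therefore, for all three values of $r$,
\begin{equation}\label{eq:rare}
\LL[\varphi Z_r],\quad\LL[\psi Z_r],\quad\LL[(1-\chi)Z_r]\ =\ O(\ell\eps).
\end{equation}
Together with~\eqref{eq:Z} and $\LL[Z_\ell]\to R$, this gives
\begin{equation}\label{eq:X}
\begin{gathered}
X:=\LL\Bigl[\sum_{i\le\ell}Y_i\varphi(Y^{-i})\Bigr]=O(\ell\eps),\qquad
\LL\Bigl[\sum_{i\le\ell}Y_i\psi(Y^{-i})\Bigr]=O(\ell\eps),\\
\LL\Bigl[\sum_{i\le\ell}Y_i\chi(Y^{-i})\Bigr]=R+o(1).
\end{gathered}
\end{equation}

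We evaluate both sides of~\eqref{eq:indiff} for the test $\varphi$ and $r\in\{\ell,\ell+1\}$, up to $o(\eps^2)$. Call a term \emph{negligible} if it is $\ell^{O(1)}\eps^3$, which is $o(\eps^2)$. Write $S=S_{t_r}$. Let $D$ be the set of late candidates ranked above the $(\ell+1)$st best candidate seen by time $t_r$. Then $\Pr[|D|\ge d]=O((\ell\eps)^d)$ for $d\le3$. Recall also that $y_\ell=O(\eps)$.

\medskip\noindent\emph{The left side.} We split according to $D$, using $s_r(t_r)\le Y_\ell$ and~\eqref{eq:rare}.
\begin{itemize}
\item $D=\emptyset$ has probability $1-O(\ell\eps)$. It contributes $\eps_r\LL[\varphi Z_r]$ plus a negligible term.
\item $D=\{j\}$ with $j\le\ell$ has probability $O(\eps)$ and gives $\varphi(S)=\psi(Y)$. These contributions are negligible.
\item $D=\{\ell+1\}$ has probability $\eps_r(1-O(\ell\eps))$ and gives $\varphi(S)=\chi(Y)$. Here $s_r(t_r)=Y_{r^*}$, where $r^*=\ell$ if $r=\ell$, and $r^*=\ell+2$ if $r=\ell+1$. It contributes $\eps_ry_{r^*}$ plus a negligible term.
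\item $|D|\ge2$ contributes $O(\ell^2\eps^2)y_\ell$, which is negligible.
\end{itemize}
So the left side is
\begin{equation}\label{eq:left}
\eps_r\LL[\varphi Z_r]+\eps_ry_{r^*}+o(\eps^2).
\end{equation}

\noindent\emph{The right side.} We split according to the first eligible late candidate $i$, whose value is $V_{t_r}$.

Suppose that $i\ge\ell+2$. If $D=\emptyset$, then $\varphi(S)=\varphi(Y)$, and by $(\star)$ the total contribution is $O(\ell\eps)\LL[\varphi Y_\ell]$. If $D\ne\emptyset$, then one of the best $\ell+1$ candidates is late and another late candidate is eligible. By $(\star)$ this contributes $O(\ell^2\eps^2)y_\ell$. Both terms are negligible.

Suppose that $i=\ell+1$. Outcomes in which another late candidate is eligible, or is among the best $\ell+2$, contribute a negligible amount by $(\star)$. On the other outcomes $\varphi(S)=\chi(Y)$, and $i$ is eligible exactly when it arrives after $t_{\ell+1}$. The contribution is $\eps_{\ell+1}y_{\ell+1}$ plus a negligible term.

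Suppose that $i\le\ell$. Then $i\in D$, and there are four cases. In each we sum over $i$ and use~\eqref{eq:X}.
\begin{itemize}
\item $D=\{i\}$. Then $\varphi(S)=\varphi(Y^{-i})$. By $(\star)$, the probability that $D=\{i\}$ and $i$ is first is $\eps_r(1-O(\ell\eps))$. The contribution is $\eps_rX$ plus a negligible term.
\item $D=\{i,j\}$ with $j\le\ell+1$. Then $\varphi(S)=\psi(Y^{-i})$, and the probability is $O(\ell\eps^2)$ for each $i$. The contribution is negligible.
\item $D=\{i,\ell+2\}$. Then $\varphi(S)=\chi(Y^{-i})$. Both candidates are late with probability $\eps_r^2$. If $\ell+2$ arrives before $i$, its local rank is $\ell+1$. So it is eligible ahead of $i$ exactly when $t_{\ell+1}\le\tau_{\ell+2}<\tau_i$, which has probability $\eps_{\ell+1}^2/2$. By $(\star)$, the other candidates affect these probabilities by $O(\ell\eps^3)$. The contribution is $(\eps_r^2-\eps_{\ell+1}^2/2)R+o(\eps^2)$.
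\item $|D|\ge3$. The total contribution is $O(\ell^3\eps^3)y_1$, which is negligible.
\end{itemize}
So the right side is
\begin{equation}\label{eq:right}
\eps_rX+\eps_{\ell+1}y_{\ell+1}+\bigl(\eps_r^2-\eps_{\ell+1}^2/2\bigr)R+o(\eps^2).
\end{equation}

\noindent\emph{The contradiction.} Equate~\eqref{eq:left} and~\eqref{eq:right} and divide by $\eps_r$. Using $y_j\sim R\eps_j$ and $\eps_{j+1}\sim p\eps_j$, we get for $r=\ell$ and $r=\ell+1$, respectively,
\begin{align*}
\LL[\varphi Z_\ell]-X&=R\eps\bigl(p^2+1-p^2/2-1\bigr)+o(\eps),\\
\LL[\varphi Z_{\ell+1}]-X&=R\eps\bigl(p+p/2-p^2\bigr)+o(\eps).
\end{align*}
Subtracting,
\[
\LL\bigl[\varphi\,(Z_\ell-Z_{\ell+1})\bigr]=-\tfrac32\,p(1-p)R\eps+o(\eps).
\]
Since $R\ge y_1=1$, this is negative for large $\ell$. But $Z_\ell\ge Z_{\ell+1}$ whenever $\varphi=1$, so the left side is non-negative. Hence $\rho(p)\ne\alpha$, and the theorem follows.
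\end{proof}

By Corollary~\ref{cor:limit}, for each $p>1/e$ there is thus a $\delta>0$ such that our algorithm is $(\alpha(p)+\delta)$-competitive for the $h$-RO-SP with $h=\lfloor pN\rfloor$, for all large $N$.

\section{An Upper Bound}\label{sec:upper}

The bound $U(p)$ comes from instances in which only the best candidate matters. We use instead a geometric sequence with a moderate ratio $x$ and an unknown length. The second best candidate then raises $\OPT$ by a term of order $x$. The player can collect part of this term by accepting best-so-far candidates, but what she gains by accepting any other candidate is only of order $x^2$.

\begin{theorem}\label{thm:upper}
Let $1/e<p<1$, and let $0<x<1$ satisfy $\frac{x}{1-x}\le1-\ln(1/p)$. Then
\begin{equation}\label{eq:upper}
\rho(p)\le\frac{p(1-px)}{1-p}\left(\frac1{1-x}\ln\frac{1-(1-p)x}{p}+\frac{x^2}{2(1-x^2)}\right).
\end{equation}
In particular, $\rho(p)<U(p)$ for every $1/e<p<1$, and $\rho(1/2)<0.68$.
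\end{theorem}

\begin{proof}
Note that $x\le1/2$. Let $I_J$ be the instance with positive values $x^{-1},\dots,x^{-J}$, and call the exponents $1,\dots,J$ \emph{levels}. We give $I_J$ the weight $x^J$. Since $x^J\OPT(I_J)\to(1-p)/(1-px)$,
\begin{equation}\label{eq:optchain}
\sum_{J\le M}x^J\OPT(I_J)=M\,\frac{1-p}{1-px}+O(1).
\end{equation}

Fix an algorithm and a level $m\ge1$. Weight each $J\ge m$ by $x^J$ times the probability that $m$ is the highest level in the history. These weights are $x^Jp(1-p)^{J-m}$, and their sum is $x^mp/(1-x(1-p))$. After normalizing they form a prior on $J$. We bound the expected reward under this prior.

Let $s=1-t$ be the remaining time. Given the observations so far, the distance from the highest level seen to $J$ equals $d$ with probability proportional to $(xs)^d$. So a candidate $k$ levels above the highest one seen arrives at rate $x^ks^{k-1}$. Measure values in units of the highest value seen. New best candidates then arrive at total rate $\mu(s)=x/(1-xs)$, and bring value at rate $\sum_ks^{k-1}=1/(1-s)$. Let $D$ be the set of $i\ge1$ such that the level $i$ below the highest one seen exists and has not arrived yet. Each such candidate has value $x^i$ and arrives at rate $1/s$.

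Define
\[
v(s)=(1-xs)\int_0^s\frac{d\sigma}{(1-\sigma)(1-x\sigma)},\qquad
u_i(s)=\frac{1-xs}{s}\int_0^s\frac{(x^i-v(\sigma))^+}{1-x\sigma}\,d\sigma,
\]
and $\Phi(s,D)=v(s)+\sum_{i\in D}u_i(s)$. These functions satisfy
\begin{equation}\label{eq:ode}
v'=\frac1{1-s}-\mu v,\qquad u_i'=\frac{(x^i-v)^+-u_i}{s}-\mu u_i .
\end{equation}
Also $v(s)\le\ln\frac1{1-s}$ and $u_i\le x^i$. So $\Phi\le1$ for all $s\le1-p$, by the assumption on $x$.

Consider the process that equals $\Phi$ times the highest value seen until the algorithm stops, and equals the accepted value afterwards. When a new best candidate arrives, the process jumps to at most its value, because $\Phi\le1$. When $i\in D$ arrives, it jumps to at most $\max\{x^i,\Phi-u_i\}\le\Phi-u_i+(x^i-v)^+$ units. Its drift is therefore at most
\[
-\partial_s\Phi+\frac1{1-s}-\mu\Phi+\sum_{i\in D}\frac{(x^i-v)^+-u_i}{s},
\]
which is zero by~\eqref{eq:ode}. The process is thus a non-negative supermartingale, and the expected reward is at most $x^{-m}\E[\Phi(1-p,D)]$.

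At time $p$, each $i$ belongs to $D$ with probability at most $1-p$. Since $x\le1/2$ and $v(\sigma)\le\sigma/(1-\sigma)$,
\[
(1-x\sigma)v'(\sigma)=1+\frac{(1-x)\sigma}{1-\sigma}-xv(\sigma)\ge1 .
\]
Consequently, for $s=1-p$,
\[
\frac{s\,u_i(s)}{1-xs}\le\int_0^s(x^i-v)^+\,v'\,d\sigma\le\frac{x^{2i}}2,
\qquad
\frac{v(s)}{1-xs}=\frac1{1-x}\ln\frac{1-xs}{p}.
\]
Let $W$ be the expression in the large parentheses in~\eqref{eq:upper}. Summing over $i$ gives $\E[\Phi(1-p,D)]\le(1-x(1-p))W$. So the outcomes in which $m$ is the highest level in the history contribute at most $pW$ to $\sum_Jx^J\ALG(I_J)$. Outcomes in which the history has no positive value contribute at most $\sum_J(1-p)^J=O(1)$. Hence
\[
\sum_{J\le M}x^J\ALG(I_J)\le MpW+O(1).
\]
Comparing with~\eqref{eq:optchain} and letting $M\to\infty$ proves~\eqref{eq:upper}.

At $x=0$, the right side of~\eqref{eq:upper} equals $U(p)$ and has derivative $p(\ln(1/p)-1)<0$. So $\rho(p)<U(p)$. For $p=1/2$ the choice $x=1/6$ is admissible, and it gives
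\[
\rho(1/2)\le\frac{11}{12}\Bigl(\frac65\ln\frac{11}6+\frac1{70}\Bigr)<0.6799 .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

The optimal ratio in the ROS model is now determined as the limit of explicit linear programs, with explicit rates of convergence. It separates from both the ordinal ratio and the bound $U(p)$ exactly at $p=1/e$. However, the programs are very large, and we have not solved them numerically. It remains open to locate $\rho(1/2)$ within the interval between $\alpha(1/2)\approx0.671$ and $0.68$, and to find a simple algorithm with an explicit ratio above $\alpha(1/2)$. The bound~\eqref{eq:upper} is useful for moderate samples; for large samples the Hill--Kertz bound is smaller.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:limit}}\label{apx:limit}

We write $\OPT_p$ for the benchmark in the $p$-model and $\OPT_{n,h}$ for the benchmark in the $h$-RO-SP. For $p=h/N$, both are at least $(1-p)Y_1$. An additive loss of $\eta Y_1$ therefore costs $O(\eta)$ in the ratio.

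\medskip\noindent\emph{Monotonicity.} Let $p<p'$ and $t^*=(p'-p)/(1-p)$. In the $p'$-model, ignore the candidates that arrive before $t^*$ and rescale $[t^*,1]$ to $[0,1]$. Given the set of retained candidates, this is the $p$-model with the same online set. So a $c$-competitive algorithm for $p$ yields one for $p'$.

Conversely, an algorithm for $p'$ can be run in the $p$-model. The best online candidate arrives after $p'$ with probability $(1-p')/(1-p)$, so $\OPT_{p'}\ge\frac{1-p'}{1-p}\OPT_p$. Hence $(1-p)\rho(p)\ge(1-p')\rho(p')$.

\medskip\noindent\emph{From the $p$-model to the $h$-RO-SP.} Let $p=h/N$ and $p'=p+N^{-1/3}$. A $c$-competitive algorithm for $p$ yields one for $p'$, which we run as follows. Draw $N$ uniform times and sort them. Assign them to the history in random order, and then to the online candidates in order of arrival. The candidates now have independent uniform times.

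By Chebyshev's inequality, some history candidate has time at least $p'$ with probability $O(N^{-1/3})$. Outside this event the simulated algorithm accepts only online candidates. The expected number of online candidates with time below $p'$ is $O(N^{2/3})$, so the best online candidate is among them with probability $O(N^{-1/3})$. The reward is therefore at least $c\cdot\OPT_{n,h}-O(N^{-1/3})Y_1$.

\medskip\noindent\emph{From the $h$-RO-SP to the $p$-model.} Take a $c$-competitive algorithm for the $h$-RO-SP and let $K=\lfloor N^{2/5}\rfloor$. We first build an algorithm $\mathcal A$ for instances with at most $K$ positive values. It places a positive candidate that arrives at time $t$ in position $\lceil tN\rceil$, fills the other positions with zeros, and runs the given algorithm. It gives up if two candidates share a position, which has probability at most $K^2/N$. Conditioned on no collision, the padded instance is in uniformly random order. Thus
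\[
\mathcal A(Y)\ge c\cdot\OPT_p(Y)-O(K^2/N)Y_1 .
\]

For a general instance, let $r=\lfloor pK\rfloor$ and draw $k$ uniformly from $\{1,\dots,r\}$. Call the $k$th best candidate of the history, dummies included, the \emph{anchor}. Run $\mathcal A$ on the candidates ranked above the anchor.

Fix $j\le K$ and any arrival times of candidates $1,\dots,j-1$ that put fewer than $r$ of them in the history. Given these times, candidate $j$ is the anchor with probability exactly $p/r$. Writing $Y_{<j}$ for the instance formed by the first $j-1$ values, the expected reward is at least
\[
\frac pr\sum_{j\le K}\Bigl(\mathcal A(Y_{<j})-Y_1\Pr[\Bin(j-1,p)\ge r]\Bigr).
\]
Here $pK/r\ge1$ and $\OPT_p(Y_{<j})\ge\OPT_p(Y)-p^{j-1}Y_1$. By Chebyshev's inequality, the binomial probabilities sum to $O(\sqrt K)$. So the reward is at least
\[
c\cdot\OPT_p(Y)-O\bigl(K^{-1/2}+K^2/N\bigr)Y_1=c\cdot\OPT_p(Y)-O(N^{-1/5})Y_1 .\eqno\qed
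\]

\end{document}
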